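# A Bernstein–von Mises theorem and valid confidence intervals for dynamic spatial quantile models with interactive effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper derives the limiting posterior distribution in the dynamic spatial panel quantile model with interactive effects, for which only posterior consistency was known. The two panel dimensions grow at the same rate, the number of factors is unknown, and the check loss is not smoothed. We show that the posterior selects the true number of factors. We then prove a Bernstein–von Mises theorem in total variation, for targets ranging from one unit's spillover coefficient (rate $\sqrt T$) to averages over the whole network (rate $\sqrt{NT}$). For averages the limit has an explicit bias that depends on the prior, so credible intervals can fail even when the likelihood is correct. Posterior means from random half-samples remove this bias and give confidence intervals with exact asymptotic coverage.

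## 1 Introduction

Spatial panels are used to measure how shocks travel between neighbours and over time. Ando, Bai, Li and Song (2025), hereafter ABLS, proposed a quantile model for this purpose, with unit-specific spatial and temporal coefficients and latent common factors. They developed an MCMC sampler and gave a posterior consistency theorem for $N/T\to0$. Their application has $N=946$ and $T=973$, and reports posterior means of station-level spillovers and of brand averages. Consistency does not say how accurate such numbers are, or whether credible intervals cover. We answer both questions.

For smooth models with interactive effects, distribution theory at comparable $N$ and $T$ is well developed (Bai, 2009; Chen, Fernández-Val and Weidner, 2021). For static quantile models, Ando and Bai (2020) and Ando, Li and Lu (2023) give normal limits for frequentist estimators of unit-level parameters, and Chen, Dolado and Gonzalo (2021) do so after smoothing the loss. The incidental parameter bias under the unsmoothed loss was found only recently. Arellano, Higgins and Weidner (2026) and Chiang and Wu (2026) treat individual effects, and Chiang, Galvao, Wei and Wu (2026) treat additive two-way effects. These three papers concern a common slope and a convex objective.

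On the Bayesian side, limit theory for the check loss in fixed dimension is given by Chernozhukov and Hong (2003), Sriram (2015) and Yang, Wang and He (2016). Arellano and Bonhomme (2009) showed how priors affect incidental parameter bias. Yan et al. (2026) expand posterior means in two-way additive models with a smooth, concave log-likelihood. To our knowledge, no earlier Bernstein–von Mises theorem covers a quantile model with interactive effects, even a static one.

**Methodological challenges:** For an average effect, both the centre and the spread of the posterior need correcting. Splitting the panel into blocks would cut network links and would require homogeneity. We split the cells $(i,t)$ at random instead, which leaves the quantile recursion intact. The procedure combines the half-panel jackknife (Dhaene and Jochmans, 2015) with half-sample replication (McCarthy, 1969). Student intervals from a few subsamples appear in Lam (2022) and Higgins (2026), and Chiang et al. (2026) randomise a split of the units.

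**Theoretical challenges:** The log-posterior is neither smooth nor concave, and the squared number of parameters is of the order of the sample size. We therefore replace the Laplace expansion by integration by parts, as in Stein's method; see Rosa (2026) for another use of that method in Bernstein–von Mises theory. The difficulty is to control the discontinuous score at a posterior draw. We use the fact that, once the posterior is localised, conditioning on a draw barely changes the law of any one observation. This is the principle by which differential privacy implies generalisation (McSherry and Talwar, 2007; Dwork et al., 2015). A leave-two-out calculation, in the style of the cavity method (Talagrand, 2011), then identifies the bias.

The paper makes three contributions. First, the posterior finds the number of factors, and the posterior means of all unit coefficients have a Bahadur representation with uniform remainder $T^{-3/4+\epsilon}$. Second, we prove the Bernstein–von Mises theorem and give its bias in closed form. Third, we construct valid intervals without estimating a density. No moments of the errors are required.

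Sections 2 and 3 describe the model and the procedure. Section 4 states the results, and Section 5 concludes. All proofs are in the Supplementary Materials at the end.

**Notations:** $\|\cdot\|$ is the Euclidean or Frobenius norm and $\|\cdot\|_{\rm op}$ the spectral norm. For any array, $|\cdot|_1$ and $|\cdot|_\infty$ are the sum and the maximum of its absolute entries. The smallest singular value is $s_{\min}$. Positive constants $c,C$ do not depend on $N,T$ and may change between occurrences.

## 2 Dynamic spatial quantile models with interactive effects

Fix $\tau\in(0,1)$. In the model of ABLS, the $\tau$-quantile $Q_{it}$ of $y_{it}$ satisfies $Q_{i0}=0$ and

$$Q_{it}=\rho_i\sum_jw_{ij}Q_{jt}+\gamma_iQ_{i,t-1}+\delta_i\sum_jw_{ij}Q_{j,t-1}+x_{it}^\top b_i+\lambda_i^\top f_t. \tag{1}$$

Put $\phi_i=(\rho_i,\gamma_i,\delta_i,b_i^\top)^\top\in\mathbb R^{p+3}$ and $\Theta=\Lambda F^\top$. Write $(\mathcal B_\phi Q)_{it}$ for the first three terms of (1), and let

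$$z_{it}(Q)=\big((WQ)_{it},\,Q_{i,t-1},\,(WQ)_{i,t-1},\,x_{it}^\top\big)^\top,\qquad Z_Q(h)_{it}=z_{it}(Q)^\top h_i.$$

Subtracting (1) at two parameter values gives

$$(I-\mathcal B_\phi)(Q-\tilde Q)=Z_{\tilde Q}(\phi-\tilde\phi)+\Theta-\tilde\Theta. \tag{2}$$

True values carry the superscript $0$. We index cells by $a=(i,t)$ and set $\varepsilon_a=y_a-Q_a^0$. We write $Z(h)=Z_{Q^0}(h)$, and $Z_i$ for the matrix with rows $z_{it}(Q^0)^\top$. Regressors, true factors and true loadings are conditioned on.

**Remark 1.** A regressor common to all units, such as the constant, acts as a factor, and its unit-specific coefficients cannot be separated from the loadings. We absorb such regressors into $\Theta$.

## 3 Bayesian estimation

Let $q_\tau(u)=u(\tau-1\{u\le0\})$ and fix any $\sigma>0$. The posterior $\Pi$ is the prior reweighted by

$$\exp\Big\{-\sigma^{-1}\sum_aq_\tau(y_a-Q_a)\Big\}. \tag{3}$$

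This is the asymmetric Laplace likelihood on which the ABLS sampler is built. We do not assume that it is correct.

### 3.1 Prior setting

Let $\Phi$ be a compact convex set on which $|\rho|+|\gamma|+|\delta|\le\bar c$, where $0<\bar c<1$. The following components are drawn independently, given $k$.

1. The number of factors $k$ has a fixed distribution with full support on $\{0,\dots,\bar r\}$.
2. The $\phi_i$ are i.i.d. with a fixed positive $C^2$ density $\pi_\phi$ on $\Phi$, for example a truncated normal.
3. The entries of the $N\times k$ matrix $\Lambda$ are i.i.d. $N(0,\sigma_\lambda^2)$.
4. The columns of the $T\times k$ matrix $F$ are i.i.d. $N(0,\Xi^{-1})$, where $\Xi\succeq cI$ has absolute row sums at most $C$. A stationary AR(1) prior qualifies.

The joint law is then conditioned on $|\Theta|_\infty\le M$, for a constant $M$. Our targets depend only on $(\phi,\Theta)$, so we impose no triangular restriction on $\Lambda$.

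### 3.2 Half-sample procedure

Let $\theta=\theta(\phi,\Theta)$ be a scalar target with posterior mean $\bar\theta$. Fix an integer $L\ge1$.

1. For $l=1,\dots,L$, assign every cell to one of two halves by independent fair coins.
2. Compute the posterior means $\bar\theta_l^+$ and $\bar\theta_l^-$ with the sum in (3) restricted to each half. Recursion (1) still runs over all cells.
3. Set
$$\hat\theta=2\bar\theta-\frac1{2L}\sum_l(\bar\theta_l^++\bar\theta_l^-),\qquad \hat s^2=\frac1{4L}\sum_l(\bar\theta_l^+-\bar\theta_l^-)^2 .$$
4. Report $\hat\theta\pm t\hat s$, where $t$ is a Student critical value with $L$ degrees of freedom.

## 4 Asymptotic results

### 4.1 Assumptions

**Assumption A: Common factors and loadings.** The true number of factors satisfies $1\le r\le\bar r$. Also $F^{0\top}F^0=TI$, $\Lambda^{0\top}\Lambda^0\succeq cNI$, $|F^0|_\infty+|\Lambda^0|_\infty\le C$ and $|\Theta^0|_\infty\le M-c$.

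**Assumption B: Coefficients.** The ball of radius $c$ around each $\phi_i^0$ lies in $\Phi$.

**Assumption C: Idiosyncratic errors.** The $\varepsilon_a$ are independent and $P(\varepsilon_a\le0)=\tau$. Uniformly in $a$, their densities $g_a(\cdot)$ are bounded, and bounded away from zero on each compact set. For $|s|\le c$,

$$|g_a(s)-g_a-\dot g_as-\check g_a|s||\le Cs^2,$$

where $g_a=g_a(0)$ and $|\dot g_a|+|\check g_a|\le C$.

**Assumption D: Weight matrix.** We have $w_{ii}=0$ and $\sum_j|w_{ij}|\le1$. In the graph that joins $i$ and $j$ when $w_{ij}$ or $w_{ji}$ is nonzero, every ball of radius $s$ has at most $C(1+s)^C$ units.

**Assumption E: Explanatory variables.** We have $\|x_{it}\|\le C$. With $M_{F^0}=I-F^0F^{0\top}/T$, there exist $T\times(p+3)$ matrices $Z_i^*$ such that

$$\|[Z_1^*,\dots,Z_N^*]\|_{\rm op}\le C\sqrt T,\qquad \min_is_{\min}(Z_i^{*\top}M_{F^0}Z_i)\ge cT.$$

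**Assumption F: Panel dimensions.** $T\to\infty$ and $c\le N/T\le C$.

Assumption C covers smooth densities as well as the asymmetric Laplace density. Assumption E asks for idiosyncratic variation in the regressors; the $Z_i^*$ need not be known. It holds under simple conditions.

**Proposition 1.** *Let A, B, D and F hold. Let the $x_{it}$ be independent and uniformly bounded, with $\operatorname{Var}(x_{it})\succeq cI$ and with means that may depend arbitrarily on the factors and loadings. If $\|b_i^0\|\ge c$ and $\sum_jw_{ij}^2\ge c$ for all $i$, then E holds with probability tending to one.*

### 4.2 The number of factors and uniform estimation

When $k=r$, write

$$\phi=\phi^0+h,\qquad\Theta=(\Lambda^0+U)(F^0+V)^\top,\qquad\alpha=(h,U,V)\in\mathbb R^d,$$

where $d=(p+3)N+r(N+T)$. We remove the rotation by requiring $\alpha\in\mathcal V=\{F^{0\top}V=0\}$. Let $\mathsf P$ be the orthogonal projection on $\mathcal V$, and let $\pi$ be the prior density of $\alpha$ before truncation.

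Let $J_a$ and $K_a$ be the gradient and Hessian of $Q_a$ at $\alpha=0$, and put $\psi_a=\tau-1\{\varepsilon_a\le0\}$. With $H^+$ the Moore–Penrose inverse of $H$, define

$$H=\frac1T\sum_ag_a\mathsf PJ_aJ_a^\top\mathsf P,\qquad \hat\alpha=(\hat h,\hat U,\hat V)=\frac1TH^+\sum_a\psi_aJ_a,$$

$$\Sigma=\frac{\tau(1-\tau)}T\sum_aH^+J_aJ_a^\top H^+,\qquad\Gamma=\Sigma+\sigma H^+.$$

**Theorem 1.** *Under A–F, for any $\epsilon,m>0$, the following hold with probability $1-O(T^{-m})$.*

1. $\Pi(k\ne r)\le e^{-cT}$.
2. $\Pi\big(|\phi-\phi^0|_\infty+|\Theta-\Theta^0|_\infty+|Q-Q^0|_\infty>T^{-1/2+\epsilon}\big)\le T^{-m}$.
3. *The posterior mean $\bar\phi$ satisfies* $|\bar\phi-\phi^0-\hat h|_\infty\le T^{-3/4+\epsilon}$.

**Remark 2.** Part 1 matters for unit-level inference. If $h$ is supported on one unit, then $Z(h)$ has rank one and a spare factor can absorb it. Assumption G of ABLS fails at such $h$, and we do not use it. In our proof the prior eliminates the spare factor.

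### 4.3 The limiting posterior and confidence intervals

Let $\dot\theta$ and $\ddot\theta$ be the gradient and Hessian of the target at $\alpha=0$. The target may change with $N$ and $T$. We call it *regular* if $|\theta|\le T^C$ on the support of the prior, $\theta$ is $C^3$ on $\{|\alpha|_\infty\le c\}$, and

$$c\le\|\mathsf P\dot\theta\|\le\|\dot\theta\|\le C,\qquad\max_j\sum_{j'}|\ddot\theta_{jj'}|\le C,\qquad|\ddot\theta|_1+\sup_{|\alpha|_\infty\le c}|\nabla^3\theta|_1\le C\sqrt T.$$

Every contrast $u^\top\phi$ with $\|u\|=1$ is regular. This includes $\rho_i$, scaled group averages, and $N^{-1/2}\sum_i\rho_i$, which corresponds to rate $\sqrt{NT}$ for the average spillover. The following are also regular whenever $\|\mathsf P\dot\theta\|\ge c$, by the argument of Lemma 1:

- a common component $\Theta_{it}$ or a quantile $Q_{it}$;
- a cross-sectional moment $N^{-1/2}\sum_i\varphi(\phi_i)$, for a fixed $C^3$ function $\varphi$;
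- the scaled average long-run effect of regressor $j$, $N^{-1/2}\mathbf 1^\top\{I-\gamma-(\rho+\delta)W\}^{-1}b_{\cdot j}$, with $\rho,\gamma,\delta$ read as diagonal matrices.

Put $v=H^+\dot\theta$, $\hat S=\sqrt T\dot\theta^\top\hat\alpha$, $s_B^2=\sigma\dot\theta^\top H^+\dot\theta$ and $s_F^2=\dot\theta^\top\Sigma\dot\theta$. The bias is $\beta=\beta_0+\operatorname{tr}(\ddot\theta\Gamma)/(2\sqrt T)$, where

$$\begin{aligned}\beta_0={}&\frac{\sigma}{\sqrt T}\,\partial_v\log\pi(0)+\frac1{T^{3/2}}\sum_av^\top K_a\{\tau(1-\tau)H^+-g_a\Gamma\}J_a\\&-\frac1{2T^{3/2}}\sum_a(J_a^\top v)\big\{(2\tau-1)g_aJ_a^\top H^+J_a+\dot g_aJ_a^\top\Gamma J_a+g_a\operatorname{tr}(K_a\Gamma)\big\}.\end{aligned} \tag{4}$$

**Theorem 2.** *Under A–F, for every regular target,*

$$\sup_{A\ \mathrm{Borel}}\Big|\Pi\big\{\sqrt T(\theta-\theta^0)\in A\big\}-N(\hat S+\beta,\,s_B^2)(A)\Big|\xrightarrow{p}0,$$

*and $\sqrt T(\bar\theta-\theta^0)=\hat S+\beta+o_p(1)$. Here $c\le s_B,s_F\le C$, $\hat S/s_F\xrightarrow{d}N(0,1)$, and*

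$$|\beta|\le C\min\big\{1,\ T^{-1/2}(\log T)^C(|\dot\theta|_1+|\ddot\theta|_1)\big\}.$$

**Remark 3.** An equal-tailed credible interval with normal critical value $z$ therefore has coverage $P(|\beta+s_F\mathcal N|\le zs_B)+o(1)$, where $\mathcal N\sim N(0,1)$. The bias vanishes for a single unit, and for averages of coefficients over at most $N^{1-\epsilon}$ units. If also $g_a=\tau(1-\tau)/\sigma$ for all $a$, as under a correct likelihood, then $s_B=s_F$ and these intervals are valid.

**Remark 4.** For network averages the prior does not wash out. Take $\theta=N^{-1/2}\sum_i\rho_i$ and tilt $\pi_\phi$ by $e^{s\rho}$, which shifts the centre of a truncated normal prior. By (4), $\beta$ changes by exactly $s\sqrt{N/T}\,s_B^2$. Coverage can thus be arbitrarily low, even under a correct likelihood.

**Theorem 3.** *Under A–F, for every regular target and every fixed $L\ge1$,*

$$\sqrt T(\hat\theta-\theta^0)=\hat S+o_p(1),\qquad(\hat\theta-\theta^0)/\hat s\xrightarrow{d}t_L.$$

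*Hence the interval of Section 3.2 has exact asymptotic coverage.*

The correction does not increase the asymptotic variance, and $\hat S$ depends on neither $\sigma$ nor the prior. The theorems hold along arbitrary sequences that satisfy the conditions with fixed constants. Coverage is therefore uniform over such designs and targets.

## 5 Conclusion

We have determined what the posterior of the ABLS model delivers in panels shaped like their application. It finds the number of factors and is correctly centred for individual spillovers. It is generally off-centre for network averages, and half-samples repair both its centre and its spread.

The results concern the exact posterior, with $\sigma$ and $\Xi$ fixed. They do not address MCMC mixing, hyperpriors on those two quantities, dependent errors, or panels with $N/T\to0$ or $\infty$.

## Supplementary Materials

### S.1 Conventions and deterministic bounds

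Write $n=T$, taken large, and let $\ell$ denote a power of $\log n$ that may change between occurrences.

We treat full and half samples together. Either $\omega_a\equiv1$ and $\nu=1$, or the $\omega_a$ are independent and uniform on $\{0,2\}$ and $\nu=2$. In both cases $E\omega_a=1$ and $E\omega_a^2=\nu$. In $\hat\alpha$ and $\hat S$, replace $\psi_a$ by $\omega_a\psi_a$. Put $o_a=(\varepsilon_a,\omega_a)$, $\Delta=Q-Q^0$, $G_a(s)=P(\varepsilon_a\le s)-\tau$, and

$$\mathcal L_a=\omega_a\{q_\tau(\varepsilon_a-\Delta_a)-q_\tau(\varepsilon_a)\},\qquad\mathcal L=\sum_a\mathcal L_a,\qquad\bar{\mathcal L}=E\mathcal L=\sum_a\int_0^{\Delta_a}G_a.$$

The posterior is the prior reweighted by $e^{-\mathcal L/(\nu\sigma)}$. A quantity is *negligible* if it is $O(n^{-m})$ for every $m$. An event holds with overwhelming probability (*w.o.p.*) if its complement is negligible under the joint law of the data and a posterior draw.

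Each coordinate $j$ of $\alpha$ belongs to a unit or to a period. For $a=(i,t)$, let $\operatorname{dist}(a,j)$ be the graph distance from $i$ to that unit, or the time distance from $t$ to that period. Choose $c_0>0$ with $e^{3c_0}\bar c<1$. Set $\kappa_{aj}=e^{-c_0\operatorname{dist}(a,j)}$ and $[\xi]_a=\sum_j\kappa_{aj}|\xi_j|$. By D, $\sum_j\kappa_{aj}\le C$ and $\sum_a\kappa_{aj}\le Cn$. Hence

$$[\xi]_a\le C|\xi|_\infty,\qquad\sum_a[\xi]_a\le Cn|\xi|_1,\qquad\sum_a[\xi]_a^2\le Cn\|\xi\|^2. \tag{5}$$

**Lemma 1.** *For $\phi\in\Phi^N$, the operator $I-\mathcal B_\phi$ and its inverse are uniformly bounded in $\|\cdot\|$ and in $|\cdot|_\infty$. If also $|\alpha|_\infty\le C$, then $|\partial_{\xi_1}\cdots\partial_{\xi_m}Q_a|\le C\prod_l[\xi_l]_a$ for $m\le3$.*

*Proof.* The matrix of $\mathcal B_\phi^s$ has absolute row sums at most $\bar c^s$. It links only cells at most $s$ apart in both space and time, so its column sums are at most $C(1+s)^C\bar c^s$. The Neumann series and Schur's test give the first claim.

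Next write $Q=\sum_s\mathcal B_\phi^s\{(x_{it}^\top b_i)+\Theta\}$. Entry $a$ of term $s$ involves only coordinates with $\operatorname{dist}(a,j)\le s$, and on these $|\xi_j|\le e^{c_0s}[\xi]_a$. By the product rule, its derivative is at most $C(s+1)^3\bar c^se^{3c_0s}\prod_l[\xi_l]_a$. This is summable. ∎

Let $\mathsf D^2=n\|\phi-\phi^0\|^2+\|\Theta-\Theta^0\|^2$.

**Lemma 2.**

(a) $\|Z_ih_i+F^0U_i\|^2\ge cn(\|h_i\|^2+\|U_i\|^2)$ *for all vectors $h_i,U_i$.*

(b) *On the support of the prior, $\|\Delta\|\le C\mathsf D$ and $\mathsf D\le C(\|\Delta\|+\sqrt n)$.*

(c) *Both $H$ and $\Sigma$ lie between $c\mathsf P$ and $C\mathsf P$.*

(d) $|H^+u|_1\le\ell|u|_1$ *for all $u$.*

*Proof.* Multiply $Z_i^*$ on the left by $M_{F^0}$ and on the right by a bounded matrix. We may then assume $Z_i^{*\top}F^0=0$ and $Z_i^{*\top}Z_i=nI$, with the spectral bound in E preserved. Applying $Z_i^{*\top}$ to the vector in (a) bounds $h_i$, and then A bounds $U_i$. This proves (a).

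Let $\mathcal E=Z(h)+UF^{0\top}+AB^\top$, where the rows $A_i$ are bounded. Then $nh_i=Z_i^{*\top}(\mathcal E_i-BA_i)$. Since $\sum_i\|Z_i^{*\top}B\|^2\le Cn\|B\|^2$,

$$\sqrt n\|h\|\le C\|\mathcal E\|+C\|B\|. \tag{6}$$

For (b), write $\Theta-\Theta^0=AB^\top$ with $B^\top B=nI_{2\bar r}$, so that $\|A_i\|\le2M$. Apply (6) with $U=0$, together with (2) and Lemma 1.

For (c), the array $(J_a^\top\alpha)$ equals $(I-\mathcal B_{\phi^0})^{-1}\mathcal E$ with $A=\Lambda^0$ and $B=V$. On $\mathcal V$, the matrices $UF^{0\top}$ and $\Lambda^0V^\top$ are orthogonal. Thus A and (6) give $\sqrt n\|\alpha\|\le C\|\mathcal E\|+C\|V\|$, and the last term can be absorbed on the left. The upper bound follows from (5).

For (d), let $H_0=n^{-1}\sum_ag_aJ_aJ_a^\top$, $|y|_\infty\le1$ and $x=H^+y$. Then $\|x\|\le C\sqrt n$, $|x|_1\le Cn$, and

$$H_0x=y+(I-\mathsf P)(H_0x-y).$$

The rows of $I-\mathsf P$ have norm $O(n^{-1/2})$, so $|H_0x|_\infty\le C$.

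By Lemma 1, the unit–period entries of $H_0$ are $O(1/n)$. Its unit–unit and period–period entries decay exponentially with distance, and these two diagonal blocks are at least $cI$ by (a) and A. Form $H_1$ by deleting the unit–period entries and all entries at distance above $C\log n$. For large $C$, we have $cI\preceq H_1\preceq CI$ and $|H_0-H_1|_\infty\le C/n$. So $|H_1x|_\infty\le C$.

As in Demko, Moss and Smith (1984), expand $H_1^{-1}=C^{-1}\sum_s(I-H_1/C)^s$. A row of term $s$ has norm at most $e^{-cs}$ and at most $C(1+s\log n)^C$ nonzero entries. Hence $|x|_\infty\le\ell$, and symmetry of $H^+$ gives (d). ∎

### S.2 The number of factors

**Lemma 3.** *For some $C_1$, with probability at least $1-e^{-cn}$,*
$$\Pi(k=r,\ \mathsf D^2\le C_1n\log n)\ge1-e^{-cn}.$$

*Proof.* By (2) and Hoeffding's inequality, $\mathcal L-\bar{\mathcal L}$ has sub-Gaussian increments for the Euclidean distance on $(\sqrt n\phi,\Theta)$. The ranks are bounded, so $\{\mathsf D\le R\}$ has covering numbers at most $(CR/\epsilon)^{Cn}$ (Candès and Plan, 2011, Lemma 3.1). Dudley's tail bound (Vershynin, 2018, Theorem 8.1.6) then gives $\sup_{\mathsf D\le R}|\mathcal L-\bar{\mathcal L}|\le CR\sqrt n$ with probability at least $1-2e^{-n}$.

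Use this for dyadic $R$ between $\sqrt n$ and $Cn$. Since $|\Delta|_\infty\le C$, Assumption C gives $\bar{\mathcal L}\asymp\|\Delta\|^2$. Lemma 2(b) now yields

$$c\mathsf D^2-Cn\le\mathcal L\le C\mathsf D^2+Cn. \tag{7}$$

Leave the truncated prior unnormalised. Integrating over the cube of half-width $n^{-1/2}$ around $(\phi^0,\Lambda^0,F^0)$ shows that the posterior denominator is at least $n^{-d/2}e^{-Cn}$. By (7), the set $\{\mathsf D^2>C_1n\log n\}$ has posterior mass at most $e^{-n}$ for large $C_1$. It contains $\{k<r\}$, because the $r$th singular value of $\Theta^0$ is at least $cn$. The set $\{\|\Lambda\|+\|F\|>\sqrt n\log n\}$ can also be discarded, as its prior mass is at most $e^{-cn\log^2n}$.

Consider what remains when $k>r$. Put $A_1=F^\top F^0/n$ and $A_2=\Lambda^\top\Lambda^0(\Lambda^{0\top}\Lambda^0)^{-1}$. Then

$$\|h\|+\|A_1\|+\|A_2\|+\|\Lambda A_1-\Lambda^0\|+\|FA_2-F^0\|\le\ell.$$

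As $\|\Lambda\|+\|F\|\le\sqrt n\ell$, it follows that $s_{\min}(A_1),s_{\min}(A_2)\ge1/\ell$.

The $k$th singular value of $\Theta$ is at most $\sqrt n\ell$ and at least $s_{\min}(\Lambda)s_{\min}(F)$. So one of these two is at most $n^{1/4}\ell$. The cases are symmetric; suppose $\|\Lambda\xi\|\le n^{1/4}\ell$ for a unit vector $\xi$. For $y=A_1x+s\xi$, we have $|s|\le\|y\|+\ell\|x\|$. Applying $\Lambda$ to $y$ gives $\|x\|\le\ell\|y\|+\ell n^{-1/4}|s|$. Together these show $s_{\min}([A_1,\xi])\ge1/\ell$.

Round $(A_1,A_2,\xi)$ to a grid of mesh $1/n$. The grid has at most $n^C$ points, and the bounds persist. At a fixed grid point, $\Lambda[A_1,\xi]$, $FA_2$ and $h$ are independent, with densities at most $\ell^{Cn}$. A ball of radius $R$ in $\mathbb R^m$ has volume at most $(CR/\sqrt m)^m$. The prior mass in question is therefore at most

$$\ell^{Cn}\,n^{-d/2}\,n^{-\min(N,T)/4}.$$

Since $\mathcal L\ge-Cn$, its posterior mass is at most $e^{-cn\log n}$. ∎

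### S.3 A first uniform rate

Define the convex set

$$\mathcal K=\{\alpha\in\mathbb R^d:\phi\in\Phi^N,\ |\alpha|_\infty\le C_2,\ \|\alpha\|^2\le C_2\log n\}.$$

Let $\mathcal K^+$ be the same set with the last bound replaced by $n/\log n$.

**Lemma 4.** *For large $C_2$, w.o.p. $k=r$ and $\alpha\in\mathcal K\cap\mathcal V$. The density $\pi$ extends to $\mathcal K^+$, and uniformly there*
$$|\nabla\log\pi(\alpha)|_\infty\le C,\qquad\|\nabla\log\pi(\alpha)-\nabla\log\pi(0)\|=o(\sqrt n).$$

*Proof.* The matrix $B=F^{0\top}F/n$ is almost surely invertible. The coordinates are given by $\bar F=F^0+V=FB^{-1}$ and $\bar\Lambda=\Lambda^0+U=\Lambda B^\top$. The first claim follows from Lemma 3, the bound $|\Theta|_\infty\le M$, and the identities

$$\bar\Lambda=\Theta F^0/n,\qquad\bar\Lambda V^\top=(\Theta-\Theta^0)M_{F^0},\qquad\bar F=\Theta^\top\bar\Lambda(\bar\Lambda^\top\bar\Lambda)^{-1}.$$

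The map $(U,V,B)\mapsto(\Lambda,F)$ has Jacobian proportional to $|\det B|^{T-r-N}$. Put $\Omega=BB^\top$, $M_1=\bar\Lambda^\top\bar\Lambda/(n\sigma_\lambda^2)$, $M_2=\bar F^\top\Xi\bar F/n$ and $m_0=1-N/T$. Then

$$\pi(\alpha)\propto\prod_i\pi_\phi(\phi_i)\int_{\Omega\succ0}e^{-n\mathcal I(\Omega)/2}\frac{d\Omega}{(\det\Omega)^{(r+1)/2}},$$

$$\mathcal I(\Omega)=\operatorname{tr}(\Omega^{-1}M_1+\Omega M_2)-m_0\log\det\Omega.$$

This formula defines the extension. On $\mathcal K^+$, the triple $(M_1,M_2,m_0)$ is within $o(1)$ of its value at $\alpha=0$, and stays in a compact set on which $M_1,M_2\succ0$. So $\mathcal I$ is uniformly coercive.

A critical point solves $\tilde\Omega^2-m_0\tilde\Omega=M_2^{1/2}M_1M_2^{1/2}$, where $\tilde\Omega=M_2^{1/2}\Omega M_2^{1/2}$. This equation has exactly one positive definite solution, which is continuous in the triple. By Laplace's method, the means of $\Omega$ and $\Omega^{-1}$ under the normalised integrand are bounded, and within $o(1)$ of their values at $\alpha=0$. The claims follow from

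$$\nabla_U\log\pi=-\sigma_\lambda^{-2}\bar\Lambda\,E\Omega^{-1},\qquad\nabla_V\log\pi=-\Xi\bar F\,E\Omega,$$

and the smoothness of $\pi_\phi$. ∎

The next proof uses a discrete form of the self-improvement of reverse Hölder inequalities (Gehring, 1973).

**Lemma 5.** *There is $c_1>0$ such that $|\alpha|_\infty\le n^{-c_1}$ w.o.p.*

*Proof. Step 1: the score.* Set $\nabla\mathcal L=\sum_a\omega_a(1\{\varepsilon_a\le\Delta_a\}-\tau)\nabla Q_a$. This gives the almost-everywhere derivative of $\mathcal L$ along any segment. We claim that w.o.p.

$$\sup_{\mathcal K}|\nabla\mathcal L-\nabla\bar{\mathcal L}|_\infty\le n^{4/5}. \tag{8}$$

A point of $\mathcal K$ has at most $C\sqrt n\log n$ coordinates above $n^{-1/4}$ in absolute value. So $\mathcal K$ has a $Cn^{-1/4}$-net in $|\cdot|_\infty$ of log-cardinality at most $C\sqrt n\log^2n$. Moving to a net point $\alpha^\circ$ changes $\partial_j\bar{\mathcal L}$ by at most $Cn^{3/4}$. It changes $\partial_j\mathcal L$ by at most

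$$Cn^{3/4}+C\sum_a\kappa_{aj}1\{|\varepsilon_a-\Delta_a(\alpha^\circ)|\le Cn^{-1/4}\}.$$

The last sum has mean $O(n^{3/4})$. By Hoeffding's inequality, w.o.p. both this sum and $\partial_j\mathcal L(\alpha^\circ)$ are within $Cn^{3/4}\log n$ of their means, for all $j$ and $\alpha^\circ$. This proves (8).

*Step 2: resetting the largest coordinates.* Let $\alpha\in\mathcal K\cap\mathcal V$ have ordered absolute coordinates $\alpha_{(1)}\ge\alpha_{(2)}\ge\cdots$, and put $\mathcal M_s=\sum_{j\le s}\alpha_{(j)}^2$. Take $s$ between $s_0=\lceil\log^2n\rceil$ and $s_1=\lfloor n^{1/5}\rfloor$. Let $S$ index the $s$ largest coordinates, and let $\tilde\alpha$ be $\alpha$ with these set to zero. Then $|\tilde\alpha|_\infty=\alpha_{(s+1)}\le C/\sqrt{\log n}$.

Consider the right side of (2) for $\alpha$ and $\tilde\alpha$. In a row touched by $S$ and an untouched column, it equals

$$z_{it}(\tilde Q)^\top(h_i-\tilde h_i)+(f_t^0+\tilde V_t)^\top(U_i-\tilde U_i).$$

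In a touched column and an untouched row, it equals $(\lambda_i^0+\tilde U_i)^\top(V_t-\tilde V_t)$. The multipliers are within $o(1)$ of their true values, and only $o(n)$ rows and columns are touched. So Lemma 2(a) and A give $\|Q-\tilde Q\|^2\ge cn\mathcal M_s$.

Lemma 1 gives $|\tilde\Delta|_\infty\le C\alpha_{(s+1)}$ and $|Q-\tilde Q|_1\le Cn|\alpha_S|_1$. Strong convexity of $\bar{\mathcal L}$ as a function of bounded $Q$ now yields

$$\bar{\mathcal L}(\alpha)-\bar{\mathcal L}(\tilde\alpha)\ge cn\mathcal M_s-Cn\,\alpha_{(s+1)}|\alpha_S|_1.$$

The point $\tilde\alpha$ need not lie in $\mathcal V$. Let $\alpha^\dagger$ be the orthogonal projection of $\alpha$, equivalently of $\tilde\alpha$, on $\{\xi\in\mathcal V:\xi_S=0\}$. It replaces each column of $\tilde V$ by its residual from regression on $F^0$, over the coordinates outside $S$. Since $\|F^{0\top}\tilde V\|\le C|\alpha_S|_1$, we have $|\alpha^\dagger-\tilde\alpha|_\infty\le C|\alpha_S|_1/n\le Cs/n$. In particular, $\alpha^\dagger\in\mathcal K$.

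Combine these bounds with $|\nabla\bar{\mathcal L}(\xi)|_\infty\le Cn|\xi|_\infty$, with (8), and with $|\alpha_S|_1\le\sqrt{s\mathcal M_s}$. Young's inequality gives

$$\mathcal L(\alpha)-\mathcal L(\alpha^\dagger)\ge cn\mathcal M_s-Cns\,\alpha_{(s+1)}^2-Cn^{4/5}. \tag{9}$$

*Step 3: resetting rarely gains much.* Fix a set $S$ of size $s\le s_1$. Consider the points of $\mathcal K\cap\mathcal V$ with $|\alpha^\dagger|_\infty\le C/\sqrt{\log n}$ and $\mathcal L(\alpha)-\mathcal L(\alpha^\dagger)>n^{4/5}$. Each fibre of $\alpha\mapsto\alpha^\dagger$ has dimension at most $s$.

Measure mass on a fibre relative to the posterior density at $\alpha^\dagger$. By Lemma 4, these points have mass at most $n^{Cs}e^{-cn^{4/5}}$. The ball of radius $n^{-2}$ around $\alpha^\dagger$ lies in the support, and $\mathcal L$ varies by $O(1)$ on it. Its mass is thus at least $n^{-Cs}$. Fubini's theorem and a union bound over $S$ show that w.o.p. the left side of (9) is at most $n^{4/5}$, for all $s\in[s_0,s_1]$.

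*Step 4: iteration.* We now have $\mathcal M_s\le Cs\,\alpha_{(s+1)}^2+Cn^{-1/5}$ on this range. Either $\mathcal M_{s_0}\le2Cn^{-1/5}$, or $\mathcal M_{s+1}\ge\{1+1/(2Cs)\}\mathcal M_s$ throughout. In the second case, $\mathcal M_{s_0}\le(s_0/s_1)^cC_2\log n$. Since $|\alpha|_\infty^2\le\mathcal M_{s_0}$, the lemma follows. ∎

### S.4 Integration by parts and proof of Theorem 1

Call a deterministic $\eta\in[n^{-1/2},n^{-c}]$ *admissible* if w.o.p. $k=r$ and $|\alpha|_\infty\le\eta/2$. Lemma 5 supplies one. Let $\langle\cdot\rangle$ be the posterior mean conditional on $k=r$ and on $\mathcal D=\{\alpha\in\mathcal V:|\alpha|_\infty\le\eta\}$. The truncation is inactive on $\mathcal D$. The expected total variation distance between this conditional law and $\Pi$ is negligible.

Write $\mathbf E=E\langle\cdot\rangle$, with norms $\|\cdot\|_{L^m}$. Let $E_a$ integrate $o_a$ under its original law, holding parameters fixed. Put $\zeta=\sqrt n(\alpha-\hat\alpha)$.

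For nonrandom $u$ with $\|u\|\le C$, let $v=H^+u$. Since $\alpha^\top Hv=u^\top\alpha$ on $\mathcal V$, direct substitution gives

$$n^{-1/2}\partial_v(\mathcal L-\nu\sigma\log\pi)=u^\top\zeta+R_v,\qquad R_v=X+Y-\nu\sigma n^{-1/2}\partial_v\log\pi,$$

where $X=\sum_aX_a$ and

$$\sqrt nX_a=\big\{\omega_a(1\{\varepsilon_a\le\Delta_a\}-1\{\varepsilon_a\le0\})-G_a(\Delta_a)\big\}\partial_vQ_a-\omega_a\psi_a(\partial_vQ_a-J_a^\top v),$$

$$\sqrt nY=\sum_a\big\{G_a(\Delta_a)\partial_vQ_a-g_a(J_a^\top\alpha)(J_a^\top v)\big\}.$$

On $\mathcal D$, Lemma 1 and Assumption C give $E_aX_a=0$ and

$$|X_a|\le\frac{C[v]_a}{\sqrt n},\qquad E_a|X_a|\le\frac{C\eta[v]_a}{\sqrt n},\qquad E_aX_a^2\le\frac{C\eta[v]_a^2}n. \tag{10}$$

**Lemma 6.** *Let $\eta$ be admissible. For any $C^1$ function $\Upsilon(\alpha)$, which may depend on the data,*

$$\langle(u^\top\zeta+R_v)\Upsilon\rangle=\nu\sigma n^{-1/2}\langle\partial_v\Upsilon\rangle+\mathrm{err}. \tag{11}$$

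*Here $|\mathrm{err}|\le\varrho\sup_{\mathcal D}(|\Upsilon|+|\partial_v\Upsilon|)$, where $\varrho$ is free of $\Upsilon$ and has negligible mean. For every integer $m\ge1$,*

$$\|R_v\|_{L^{2m}}\le C_m(\sqrt n\,\eta^2|v|_1+\sqrt\eta),\qquad\|u^\top\zeta\|_{L^{2m}}\le C_m(1+\|R_v\|_{L^{2m}}). \tag{12}$$

*Proof.* Multiply $\Upsilon e^{-\mathcal L/(\nu\sigma)}\pi$ by the cutoff $\min\{1,(2-2|\alpha|_\infty/\eta)_+\}$. The product is Lipschitz with compact support, so its derivative along $v$ integrates to zero over $\mathcal V$. Removing the cutoff gives (11), with $\varrho=n^C\langle1\{|\alpha|_\infty>\eta/2\}\rangle$.

Under $\mathbf E$ and given $\alpha$, the data have a density, relative to their original product law, proportional to

$$e^{-\mathcal L(\alpha)/(\nu\sigma)}\Big/\int_{\mathcal D}e^{-\mathcal L/(\nu\sigma)}\pi.$$

On $\mathcal D$ we have $|\mathcal L_a|\le C\eta$, so changing one $o_a$ multiplies this density by $e^{O(\eta)}$. That property survives integrating out other cells. Order the cells. Given $\alpha$ and the earlier cells, $o_a$ then has density $1+O(\eta)$ relative to its original law.

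By (10), the conditional mean of $X_a$ is $O(\eta^2[v]_a/\sqrt n)$. By (5), these means sum to $O(\sqrt n\eta^2|v|_1)$. The remaining martingale has predictable variation $O(\eta)$ and increments $O(n^{-1/2})$. The $L^{2m}$ norm of a martingale is at most $C_m$ times the sum of the $L^{2m}$ norms of its largest increment and of the square root of its predictable variation (Burkholder, 1973, Theorem 21.1). This bounds $X$.

Taylor's formula and Lemma 4 bound the other two terms of $R_v$ by $C\sqrt n\eta^2|v|_1$. This proves the first part of (12).

Finally, take $\Upsilon=(u^\top\zeta)^{2m-1}$, which is at most $n^{Cm}$ in absolute value. With $x=\|u^\top\zeta\|_{L^{2m}}$, (11) and Hölder's inequality give

$$x^{2m}\le\|R_v\|_{L^{2m}}x^{2m-1}+C_mx^{2m-2}+1.$$

The second part follows. ∎

**Proof of Theorem 1.** Part 1 is Lemma 3.

Let $u$ be a coordinate vector, so that $|v|_1\le\ell$ by Lemma 2(d). The coordinates of $\sqrt n\hat\alpha$ are uniformly sub-Gaussian. By (12), Markov's inequality and a union bound, for every $\epsilon>0$,

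$$|\alpha|_\infty\le n^\epsilon(n^{-1/2}+\eta^2)\quad\text{w.o.p.}$$

Start from Lemma 5 and repeat this step finitely often. It follows that $\eta=n^{-1/2+\epsilon}$ is admissible for every small $\epsilon>0$. Lemma 1 and Markov's inequality give part 2.

With this $\eta$ and $\Upsilon=1$, (11) reads $\langle\zeta_j\rangle=-\langle R_v\rangle+\mathrm{err}$. By (12), $\max_j|\langle\zeta_j\rangle|\le n^{-1/4+\epsilon}$ w.o.p. Since $\phi$ is bounded and $\epsilon$ is arbitrary, part 3 follows. ∎

### S.5 The second-order term

From now on, $\eta=n^{-0.49}$. Let $\alpha,\alpha',\alpha''$ be draws from $\langle\cdot\rangle$, independent given the data. Let $(\mathsf a,\mathsf a')$ be centred Gaussian, with both variances $\nu\Gamma$ and cross-covariance $\nu\Sigma$.

**Lemma 7.** *Let $\mathsf T(\alpha,\alpha')=\sum_\iota t_\iota\chi_\iota\big(A_\iota(\alpha,\alpha')\big)$, with nonrandom scalars $t_\iota$ and nonrandom $2\times2d$ matrices $A_\iota$. Let the $\chi_\iota$ come from a fixed finite list of locally Lipschitz functions on $\mathbb R^2$ that are positively homogeneous of degree two. Suppose that, for all $\iota$ and all coordinate vectors $e_j$,*

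$$|A_\iota|_1\le C,\qquad\sum_\iota|t_\iota|\le Cn,\qquad m_j:=\sum_\iota|t_\iota|\,|A_\iota e_j|_1\le C\sqrt n.$$

*Then $\|\mathsf T(\alpha,\alpha')-n^{-1}E\mathsf T(\mathsf a,\mathsf a')\|_{L^2}\to0$.*

*Proof.* Let $|u|_1\le C$. By (12) and Lemma 2(d), $R_v\to0$ in every $L^{2m}$, and $\sqrt nu^\top\alpha$ has bounded moments of every order. Put $\varphi(s)=\langle e^{\mathrm isu^\top\zeta}\rangle$. By (11), uniformly on $[0,1]$,

$$\varphi'(s)=-s\nu\sigma(u^\top H^+u)\varphi(s)+o_p(1).$$

Hence $\varphi(1)=\exp(-\nu\sigma u^\top H^+u/2)+o_p(1)$.

The variable $\sqrt nu^\top\hat\alpha$ is a sum of independent centred terms of size $O(n^{-1/2})$, with variance $\nu u^\top\Sigma u$. Apply the central limit theorem and the conditional independence of the draws. For any matrices $A$ with four rows and $|A|_1\le C$, the characteristic functions of $\sqrt nA(\alpha,\alpha')$ and $A(\mathsf a,\mathsf a')$ differ pointwise by $o(1)$.

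Pass to subsequences on which the covariances converge, and use the moment bounds. The expectations of any fixed continuous function of polynomial growth then differ by $o(1)$, uniformly in $A$. Apply this to single terms and to pairs of terms of $\mathsf T$. By homogeneity and $\sum_\iota|t_\iota|\le Cn$, the first two moments of $\mathsf T(\alpha,\alpha')$ and $n^{-1}\mathsf T(\mathsf a,\mathsf a')$ agree up to $o(1)$.

Almost everywhere, $|\partial_j\mathsf T|\le Cm_j|(\mathsf a,\mathsf a')|_\infty$, and $\sum_jm_j\le Cn$. The Gaussian Poincaré inequality gives

$$\operatorname{Var}\mathsf T(\mathsf a,\mathsf a')\le C\log n\sum_jm_j^2\le Cn^{3/2}\log n=o(n^2).\qquad∎$$

**Lemma 8.** *For a regular target and $v=H^+\dot\theta$, we have $\|R_v+\nu\beta_0\|_{L^2}\to0$.*

*Proof.* Note that $|v|_1\le C\sqrt n$, so $\sum_a[v]_a\le Cn^{3/2}$. By Lemma 4, the prior term of $R_v$ is $-\nu\sigma n^{-1/2}\partial_v\log\pi(0)+o(1)$.

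*Step 1: the term $Y$.* By Taylor's formula, up to $O(n\eta^3)=o(1)$,

$$Y=\frac1{\sqrt n}\sum_a\Big[\frac{J_a^\top v}2\big\{\dot g_a(J_a^\top\alpha)^2+\check g_aJ_a^\top\alpha\,|J_a^\top\alpha|+g_a\alpha^\top K_a\alpha\big\}+g_a(J_a^\top\alpha)(v^\top K_a\alpha)\Big].$$

Lemma 7 applies, with weights of order $[v]_a/\sqrt n$. Indeed, the $j$th coefficients of $J_a^\top\alpha$ and of $v^\top K_a\alpha/[v]_a$ are $O(\kappa_{aj})$, so

$$m_j\le Cn^{-1/2}\sum_a[v]_a\kappa_{aj}\le C\sqrt n.$$

For $\alpha^\top K_a\alpha$, use one term for each $(a,j,j')$, with weight of order $[v]_a\kappa_{aj}\kappa_{aj'}/\sqrt n$. The $\check g_a$ term is odd, so its Gaussian mean is zero. Thus, up to $o(1)$ in $L^2$,

$$Y=\frac\nu{n^{3/2}}\sum_a\Big[\frac{J_a^\top v}2\big\{\dot g_aJ_a^\top\Gamma J_a+g_a\operatorname{tr}(K_a\Gamma)\big\}+g_av^\top K_a\Gamma J_a\Big]. \tag{13}$$

*Step 2: leaving out two cells.* Put $D_a'=\{\mathcal L_a(\alpha')-\mathcal L_a(\alpha)\}/(\nu\sigma)$, which is $O(\eta)$. Define $D_a''$ in the same way from $\alpha''$. Let

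$$\mu_a(\alpha,\alpha')=E_a\{X_a(\alpha)D_a'\},\qquad\mu=\sum_a\mu_a.$$

By (10), $|\mu_a|\le C\eta^2[v]_a/\sqrt n$.

For a set $A$ of one or two cells, let $\langle\cdot\rangle_A$ be the posterior mean on $\mathcal D$ with those cells omitted. It does not depend on their data. Relative to it, the full posterior on $\mathcal D$ has density at $\alpha$ equal to the reciprocal of the $\alpha'$-average of $e^{-D_A'}$, where $D_A'=\sum_{a\in A}D_a'$. Expanding the reciprocal gives

$$\langle\Upsilon(\alpha)\rangle=\Big\langle\Upsilon(\alpha)\big\{1+D_A'-\tfrac12(D_A')^2+D_A'D_A''+O(\eta^3)\big\}\Big\rangle_A.$$

Take $\Upsilon=X_a$ with $A=\{a\}$, and then $\Upsilon=X_aX_b$ with $A=\{a,b\}$ and $a\ne b$. Integrate the omitted data first. In the second case, a term of the expansion vanishes unless its multiplier involves both cells, because $E_aX_a=E_bX_b=0$. Then restore the omitted cells, which multiplies the law of the draws by $1+O(\eta)$. This gives

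$$\mathbf EX_a=\mathbf E\mu_a(\alpha,\alpha')+O(\eta^3[v]_a/\sqrt n),$$

$$\mathbf EX_aX_b=\mathbf E\big\{2\mu_a(\alpha,\alpha')\mu_b(\alpha,\alpha'')-\mu_a(\alpha,\alpha')\mu_b(\alpha,\alpha')\big\}+O(\eta^5[v]_a[v]_b/n).$$

By (5) and (10), the terms with $a=b$ on either side sum to $O(\eta)$. Therefore

$$\mathbf EX=\mathbf E\mu+O(n\eta^3),$$

$$\mathbf EX^2=2\mathbf E\{\mu(\alpha,\alpha')\mu(\alpha,\alpha'')\}-\mathbf E\mu^2+O(\eta+n^2\eta^5).$$

Both errors are $o(1)$. So if $\mu-\bar\mu\to0$ in $L^2$ for a bounded nonrandom sequence $\bar\mu$, then $X-\bar\mu\to0$ in $L^2$ as well.

*Step 3: evaluating $\mu$.* Let

$$\chi(s,s')=\int_0^s\{q_\tau(e-s')-q_\tau(e-s)\}\,de.$$

Since $E\omega_a^2=\nu$, the indicator difference in $X_a$ contributes $\{g_a\chi(\Delta_a,\Delta_a')+O(\eta^3)\}\partial_vQ_a$ to $\sigma\sqrt n\mu_a$. The centring term contributes $O(\eta^3[v]_a)$, because $E_aD_a'=O(\eta^2)$.

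Unless $|\varepsilon_a|\le C\eta$, we have $\nu\sigma D_a'=\omega_a\psi_a(\Delta_a-\Delta_a')$. Hence

$$\sigma E_a(\omega_a\psi_aD_a')=\tau(1-\tau)(\Delta_a-\Delta_a')+O(\eta^2).$$

Linearising $\Delta_a$ and $\partial_vQ_a$ now gives

$$\sigma\sqrt n\,\mu_a=g_a(J_a^\top v)\chi(J_a^\top\alpha,J_a^\top\alpha')-\tau(1-\tau)(v^\top K_a\alpha)J_a^\top(\alpha-\alpha')+O(\eta^3[v]_a).$$

Lemma 7 applies as in Step 1. Because $q_\tau(e)=(\tau-\frac12)e+|e|/2$, the function $\chi$ equals $(\tau-\frac12)s(s-s')$ plus a function that is odd in $(s,s')$. Also $E\{\mathsf a(\mathsf a-\mathsf a')^\top\}=\nu\sigma H^+$. So Step 2 applies with

$$\bar\mu=\frac\nu{n^{3/2}}\sum_a\Big\{(\tau-\tfrac12)g_a(J_a^\top v)J_a^\top H^+J_a-\tau(1-\tau)v^\top K_aH^+J_a\Big\}.$$

Adding $\bar\mu$, (13) and the prior term gives $-\nu\beta_0$. ∎

### S.6 Proofs of Theorems 2 and 3

**Proof of Theorem 2.** We keep general $\nu$. Regularity gives, on $\mathcal D$,

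$$\sqrt n(\theta-\theta^0)=\hat S+\dot\theta^\top\zeta+\tfrac12\sqrt n\,\alpha^\top\ddot\theta\alpha+O(n\eta^3).$$

By Lemma 7 with weights $\sqrt n\ddot\theta_{jj'}$, the quadratic term equals $\nu(\beta-\beta_0)$ up to $o(1)$ in $L^2$. Put $\mathsf X=\sqrt n(\theta-\theta^0)-\hat S-\nu\beta$. Lemma 8 then shows that $\dot\theta^\top\zeta+R_v-\mathsf X\to0$ in $L^2$.

Moreover, $\|\ddot\theta\alpha\|^2\le|\ddot\theta\alpha|_\infty|\ddot\theta\alpha|_1\le C\sqrt n\eta^2$. So $n^{-1/2}\partial_v\mathsf X=\dot\theta^\top v+o(1)$ uniformly on $\mathcal D$. Taking $\Upsilon=f(\mathsf X)$ in (11) yields

$$\sup_{f\in C^1:\ |f|,|f'|\le C}\big|\langle\mathsf Xf(\mathsf X)-\nu s_B^2f'(\mathsf X)\rangle\big|=o_p(1). \tag{14}$$

Stein's bound states that the total variation distance between a variable $\mathsf Z$ and $N(0,1)$ is at most $\sup|E\{\mathsf Zf(\mathsf Z)-f'(\mathsf Z)\}|$, over $C^1$ functions with $|f|,|f'|\le2$ (Nourdin and Peccati, 2012, Section 3.3). Lemma 2(c) gives $c\le s_B,s_F\le C$. Hence the law of $\mathsf X$ under $\langle\cdot\rangle$ is within $o_p(1)$ of $N(0,\nu s_B^2)$. The same is true under $\Pi$.

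Taking $f=1$ in (14), and using $|\theta|\le n^C$ to remove the conditioning, gives

$$\sqrt n(\bar\theta-\theta^0)=n^{-1/2}\sum_a\omega_a\psi_aJ_a^\top v+\nu\beta+o_p(1). \tag{15}$$

The summands are independent and $O(n^{-1/2})$, which gives the normal limit of $\hat S/s_F$ when $\nu=1$.

Each summand in (4) is $O([v]_a)$. So $|\beta|\le Cn^{-1/2}(|v|_1+|\ddot\theta|_1)$. The stated bound follows from $|v|_1\le\min\{C\sqrt n,\ \ell|\dot\theta|_1\}$. ∎

**Proof of Theorem 3.** Split $l$ has weights $1\pm e_{al}$, with independent symmetric signs $e_{al}$. Let $\hat S$ denote the full-sample statistic, and put $\hat S_l=n^{-1/2}\sum_ae_{al}\psi_aJ_a^\top v$. By (15),

$$\sqrt n(\bar\theta-\theta^0)=\hat S+\beta+o_p(1),\qquad\sqrt n(\bar\theta_l^\pm-\theta^0)=\hat S\pm\hat S_l+2\beta+o_p(1).$$

Hence $\sqrt n(\hat\theta-\theta^0)=\hat S+o_p(1)$ and $n\hat s^2=L^{-1}\sum_l\hat S_l^2+o_p(1)$.

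The vector $(\hat S,\hat S_1,\dots,\hat S_L)/s_F$ has identity covariance, and is a sum of independent centred vectors of size $O(n^{-1/2})$. It converges to $N(0,I_{L+1})$, and the Student limit follows. ∎

### S.7 Proof of Proposition 1

Take $Z_i^*=Z_i-EZ_i$. For unit vectors $\xi$ and $h$, the sum $\sum_i\xi^\top Z_i^*h_i$ is linear in the centred regressors. By Lemma 1, its coefficient vector has bounded norm. Hoeffding's inequality and $1/4$-nets of the two spheres give the spectral bound.

Changing one $x_{js}$ changes each entry of $Z_i^{*\top}Z_i/n$ and of $Z_i^{*\top}F^0/n$ by at most $Ce^{-c\operatorname{dist}(i,j)}/n$. McDiarmid's inequality gives, uniformly in $i$,

$$n^{-1}Z_i^{*\top}M_{F^0}Z_i=n^{-1}\sum_t\operatorname{Var}(z_{it})+o_p(1).$$

It remains to show that $\operatorname{Var}(z_{it}^\top u)\ge c\|u\|^2$ for $t\ge2$, where $u=(u_1,u_2,u_3,u_4^\top)^\top$. Drop the superscript $0$. Let $w_i^\top$ be row $i$ of $W$, and put $S=(I-\rho W)^{-1}$ and $y^\top=w_i^\top S$. Let $y_{-i}$ be $y$ with entry $i$ set to zero. Then

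$$w_i^\top=y_i(e_i-\rho_iw_i)^\top+y_{-i}^\top(I-\rho W).$$

Entry $i$ of this identity gives $|y_i|\le C\|y_{-i}\|$. The whole identity then gives $c\le\|w_i\|\le C\|y_{-i}\|$.

The coefficient of $x_{jt}$ in $z_{it}^\top u$ is $u_1y_jb_j+1\{j=i\}u_4$. So the variance is at least $c(u_1^2+\|u_4\|^2)$.

The coefficient of $x_{j,t-1}$ is $b_j$ times entry $j$ of $(u_2e_i+u_3w_i)^\top S+u_1\tilde y^\top$, for some $\tilde y$ with $\|\tilde y\|\le C$. Since $e_i\perp w_i$, the variance is also at least $c(u_2^2+u_3^2)-Cu_1^2$. Combining the two bounds completes the proof. ∎

## References

Ando, T. and Bai, J. (2020). Quantile co-movement in financial markets. *JASA* 115.

Ando, T., Bai, J., Li, K. and Song, Y. (2025). Bayesian inference for dynamic spatial quantile models with interactive effects. arXiv:2503.00772.

Ando, T., Li, K. and Lu, L. (2023). A spatial panel quantile model with unobserved heterogeneity. *J. Econometrics* 232.

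Arellano, M. and Bonhomme, S. (2009). Robust priors in nonlinear panel data models. *Econometrica* 77.

Arellano, M., Higgins, A. and Weidner, M. (2026). Quantile methods in large panels with fixed effects. arXiv:2610.38665.

Bai, J. (2009). Panel data models with interactive fixed effects. *Econometrica* 77.

Burkholder, D. (1973). Distribution function inequalities for martingales. *Ann. Probab.* 1.

Candès, E. and Plan, Y. (2011). Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. *IEEE Trans. Inform. Theory* 57.

Chen, L., Dolado, J. and Gonzalo, J. (2021). Quantile factor models. *Econometrica* 89.

Chen, M., Fernández-Val, I. and Weidner, M. (2021). Nonlinear factor models for network and panel data. *J. Econometrics* 220.

Chernozhukov, V. and Hong, H. (2003). An MCMC approach to classical estimation. *J. Econometrics* 115.

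Chiang, H., Galvao, A., Wei, C.-M. and Wu, W. B. (2026). Two-way fixed-effects panel quantile regression. arXiv:2611.35144.

Chiang, H. and Wu, W. B. (2026). Bias correction and inference for panel quantile regression. arXiv:2610.36443.

Demko, S., Moss, W. and Smith, P. (1984). Decay rates for inverses of band matrices. *Math. Comp.* 43.

Dhaene, G. and Jochmans, K. (2015). Split-panel jackknife estimation of fixed-effect models. *Rev. Econ. Stud.* 82.

Dwork, C., Feldman, V., Hardt, M., Pitassi, T., Reingold, O. and Roth, A. (2015). Preserving statistical validity in adaptive data analysis. *STOC*.

Gehring, F. (1973). The $L^p$-integrability of the partial derivatives of a quasiconformal mapping. *Acta Math.* 130.

Higgins, A. (2026). Jackknife inference for fixed effects models. arXiv:2602.21903.

Lam, H. (2022). A cheap bootstrap method for fast inference. arXiv:2202.00090.

McCarthy, P. (1969). Pseudo-replication: half samples. *Rev. Int. Stat. Inst.* 37.

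McSherry, F. and Talwar, K. (2007). Mechanism design via differential privacy. *FOCS*.

Nourdin, I. and Peccati, G. (2012). *Normal Approximations with Malliavin Calculus*. Cambridge University Press.

Rosa, P. (2026). Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939.

Sriram, K. (2015). A sandwich likelihood correction for Bayesian quantile regression based on the misspecified asymmetric Laplace density. arXiv:1502.06481.

Talagrand, M. (2011). *Mean Field Models for Spin Glasses*. Springer.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Yan, Z., Zhang, Z., Chen, M., Li, J. and Fernández-Val, I. (2026). Robust priors in nonlinear panel models with individual and time effects. arXiv:2604.03663.

Yang, Y., Wang, H. J. and He, X. (2016). Posterior inference in Bayesian quantile regression with asymmetric Laplace likelihood. *Int. Stat. Rev.* 84.
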